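\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=21mm,bottom=22mm,left=21mm,right=21mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Induced subgraphs of large girth in graphs of polynomial chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The chromatic number of a $K_r$-free graph cannot be bounded in terms of the chromatic numbers of its induced subgraphs of large girth, or even of its triangle-free induced subgraphs. We show that such a bound does hold up to a subpolynomial factor. More precisely, we prove the following.
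\begin{enumerate}
\item For fixed $r,g,m$ and $\eps>0$, every sufficiently large $n$-vertex $K_r$-free graph of chromatic number at least $n^{\eps}$ has an induced subgraph of girth more than $g$ and chromatic number at least $m$.

\item Fix $g\geq 3$. In any hereditary family, the triangle-free members with $n$ vertices and average degree $d$ have independent sets of size $n/d^{o(1)}$ if and only if the members of girth more than $g$ do.
\end{enumerate}
The first result implies Tomon's recent theorem that $K_r$-free graphs in a degree-bounded family have chromatic number $n^{o(1)}$. It also covers families that are neither degree-bounded nor $\chi$-bounded, such as oriented graphs with a forbidden induced oriented tree.
\end{abstract}

\section{Introduction}

A family of graphs is \emph{hereditary} if every induced subgraph of a member is again a member. A recurring question about such families is whether a few special members determine the behavior of all the others. For the average degree, the answer is known. A hereditary family is \emph{degree-bounded} if, for every $t$, its members with no $K_{t,t}$ subgraph have bounded average degree. By results of McCarty \cite{MC} and of Kwan, Letzter, Sudakov, and Tran \cite{KLST}, it suffices to check this for $t=2$. See \cite{DM} for a survey.

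There is no such reduction for the chromatic number. A hereditary family is \emph{$\chi$-bounded} if, for every $r$, its $K_r$-free members have bounded chromatic number. R\"odl \cite{Rodl} proved that every graph of large chromatic number has a triangle-free subgraph of large chromatic number. Galvin and R\"odl asked whether, in a $K_r$-free graph, this subgraph can be taken to be induced. Carbonero, Hompe, Moore, and Spirkl \cite{CHMS} answered this in the negative, by constructing $K_4$-free graphs of arbitrarily large chromatic number whose triangle-free induced subgraphs are all $4$-colorable; see also \cite{GIP}. Passing from triangle-free graphs to graphs of girth five is not possible either. Triangle-free string graphs can have arbitrarily large chromatic number \cite{Pawlik}, while string graphs of girth five have bounded chromatic number \cite{FP}.

A weaker requirement than $\chi$-boundedness is that the $n$-vertex $K_r$-free members have chromatic number $n^{o(1)}$. This holds for string graphs \cite{FP}, for graphs with a forbidden induced tree \cite{BB,NSS1}, and for graphs with no induced subdivision of a fixed graph \cite{NSS2}. Answering a question of Du and McCarty \cite{DM}, Tomon \cite{Tomon} recently proved it for every degree-bounded family. However, degree-boundedness is far from necessary, as the family of bipartite graphs shows. So one would like to know what it is that forces the chromatic number to be polynomially large.

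In this paper we show that induced subgraphs of large girth are always responsible. Thus the reduction that fails for bounded chromatic number becomes true, in all graphs of bounded clique number, once a subpolynomial error is allowed.

\subsection{Large girth and large chromatic number}

Our main result is the following.

\begin{theorem}\label{thm:chi}
Fix integers $r,g,m\geq 3$ and $\eps>0$. If $n$ is sufficiently large, then every $n$-vertex $K_r$-free graph $G$ with $\chi(G)\geq n^{\eps}$ has an induced subgraph of girth more than $g$ and chromatic number at least $m$.
\end{theorem}

For subgraphs that need not be induced, this is the setting of a well-known problem of Erd\H{o}s and Hajnal, a polynomial regime of which was treated by Li \cite{Li}. There, short cycles can be destroyed by deleting edges. For induced subgraphs, the closest earlier result that we know of is Tomon's theorem \cite{Tomon}. Under the assumptions of Theorem~\ref{thm:chi}, it gives a $C_4$-free induced subgraph of large average degree. The subgraphs found in that proof are bipartite.

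We derive Theorem~\ref{thm:chi} from a stronger statement about independent sets, in which the number of vertices plays no role. Recall that an $n$-vertex graph of average degree $d$ has an independent set of size at least $n/(d+1)$. We show that if this bound is tight up to the value of the exponent of $d$, then some induced subgraph of large girth also has only small independent sets.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Fix integers $r,g,m\geq 3$ and $\eps\in(0,1]$, and let $d$ be sufficiently large. Let $G$ be an $n$-vertex $K_r$-free graph of average degree at most $d$ such that $\alpha(G)\leq n/d^{\eps}$. Then $G$ has an induced subgraph $H$ of girth more than $g$ such that
$$\alpha(H)\leq \frac{|V(H)|}{m}.$$
If $r=3$, then $H$ can be chosen to have maximum degree at most $m^{C/\eps}$.
\end{theorem}

The factor $d^{\eps}$ cannot be replaced by a large constant, since there are triangle-free string graphs with independence number $O(n/\log\log n)$ \cite{Walczak}. Theorems~\ref{thm:chi} and~\ref{thm:main} are proved in Sections~\ref{sect:reduction}--\ref{sect:build}.

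\subsection{Hereditary families}

Say that a family has \emph{large independent sets} if for every $\eps>0$ there is $d_0$ such that, for all $d\geq d_0$, every $n$-vertex member $G$ of average degree at most $d$ satisfies $\alpha(G)>n/d^{\eps}$. In short, $\alpha(G)\geq n/d^{o(1)}$.

\begin{corollary}\label{cor:family}
Let $\cF$ be a hereditary family, and assume that for some $g$, the members of $\cF$ of girth more than $g$ have bounded chromatic number. Then for every fixed $r$, the $K_r$-free members of $\cF$ have large independent sets, and those on $n$ vertices have chromatic number $n^{o(1)}$.
\end{corollary}

Every degree-bounded family satisfies the assumption with $g=4$, so this contains the coloring theorem of \cite{Tomon}. For triangle-free graphs, which were the subject of the question of Du and McCarty, we get a condition that is both necessary and sufficient. It is an analogue, for independent sets, of the reduction of degree-boundedness to $C_4$-free graphs.

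\begin{theorem}\label{thm:char}
Let $\cF$ be a hereditary family and let $g\geq 3$. The triangle-free members of $\cF$ have large independent sets if and only if the members of $\cF$ of girth more than $g$ have large independent sets.
\end{theorem}

The assumption of Corollary~\ref{cor:family} is often easy to verify, because a small tree in a graph of large girth is automatically induced. As an example, we prove a subpolynomial form of the Gy\'arf\'as--Sumner conjecture for oriented graphs. Cliques and colorings of an oriented graph refer to its underlying graph.

\begin{corollary}\label{cor:oriented}
Fix $r$ and an oriented forest $\vec F$. Every $n$-vertex $K_r$-free oriented graph with no induced copy of $\vec F$ has chromatic number $n^{o(1)}$.
\end{corollary}

If $\vec F$ contains a directed path with two edges, then every bipartite graph has an orientation with no copy of $\vec F$, so the family is not degree-bounded. It need not be $\chi$-bounded either: this fails already for the directed path on four vertices \cite{KT}; see also \cite{CSS}. The results of this subsection are proved in Section~\ref{sect:families}.

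\section{Proof overview}

We outline the proof of Theorem~\ref{thm:main}. Let $G$ have $n$ vertices and maximum degree about $D$. We first pass to a \emph{critical} induced subgraph, in which restricting to a $\rho$-fraction of the vertices decreases the maximum degree by a factor at most polynomial in $1/\rho$. By induction on $r$, we may also assume that every neighborhood has chromatic number at most a tiny power of $D$.

A uniform sample of about $n/D$ vertices has the right number of edges, but it can be full of short cycles, since $G$ may consist of large complete bipartite graphs. We therefore sample in a bounded number of rounds, from a weight function $\mu$ that changes after each round. Let $X$ be the set of vertices chosen so far. Each new vertex $x$ comes with an independent set $Q$ of its neighbors, and we call $(x,Q)$ a \emph{star}. We move some weight of $\mu$ onto $Q$, so that $x$ will receive a few neighbors in later rounds. The proof has two main steps.

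\begin{enumerate}
\item There is a distribution on stars with two properties (Lemma~\ref{lemma:distribution}). First, every star is \emph{spread}, meaning that no vertex of $X$ is adjacent to more than a tiny part of $Q$. Second, for every vertex set $Z$, it is unlikely that $x\in Z$ while $Q$ almost misses $Z$.

\textbf{Proof outline.} By the minimax theorem, it is enough to find one spread star that works against a given random set $Z$. If there is none, then by intersecting many outcomes of $Z$ we can decrease the maximum degree much faster than the number of vertices. This contradicts criticality.

\item Sampling stars from this distribution creates few short cycles and few independent sets (Lemma~\ref{lemma:step}).

\textbf{Proof outline.} As the stars are spread, two vertices of $X$ that are close to each other rarely get a new common neighbor. For an independent set $I\subset X$, let $Z_I$ be the set of vertices with no neighbor in $I$. By the second property, almost every vertex that can be added to $I$ decreases $\mu(Z_I)$ noticeably. This can happen only a limited number of times, which we record with a weighted count of independent sets.
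\end{enumerate}

Several ingredients have counterparts in Tomon's proof \cite{Tomon}: the induction on $r$, choosing sampling weights by duality, restricting to one color class in each neighborhood, and the random selection at the end of Lemma~\ref{lemma:star}. Following the non-neighbors of an independent set goes back to Kleitman and Winston \cite{KW}, and short cycles are removed as in the classical argument of Erd\H{o}s \cite{Erdos}. The main new ingredients are the distribution in the first step and the changing weight function.

\section{Preliminaries}

\noindent
\textbf{Graph theoretic notation.} All graphs have at least one vertex. As usual, $\alpha(G)$, $\chi(G)$, $\Delta(G)$ and $e(G)$ denote the independence number, chromatic number, maximum degree and number of edges of $G$. The neighborhood of a vertex $x$ is $N(x)$, and $N[x]=N(x)\cup\{x\}$. For $I\subset V(G)$, we write $Z_I$ for the set of vertices with no neighbor in $I$.

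A \emph{weight function} is a map $\mu:V(G)\to[0,\infty)$, and $\mu(U)=\sum_{y\in U}\mu(y)$. For a nonempty set $Q$, let $u_Q$ be the weight function that equals $1/|Q|$ on $Q$ and $0$ elsewhere.

\medskip

\noindent
\textbf{Duality and concentration.} We use the minimax theorem in the following form. Let $\Pi$ be a polytope, and let $f_1,\dots,f_j$ be linear functions on $\Pi$. If every convex combination of them is at most $\delta$ at some point of $\Pi$, then there is a point of $\Pi$ at which all of $f_1,\dots,f_j$ are at most $\delta$.

We also use Hoeffding's inequality: the average of $M$ independent random variables with values in $[0,1]$ exceeds its mean by more than $t$ with probability at most $e^{-2t^2M}$.

\medskip

\noindent
\textbf{A simple coloring lemma.}

\begin{lemma}\label{lemma:greedy}
Let $\rho\geq 1$. If $G$ has at most $n$ vertices and $\chi(G)>\rho\ln n+1$, then $G$ has an induced subgraph $G'$ with $\alpha(G')<|V(G')|/\rho$.
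\end{lemma}

\begin{proof}
Otherwise, repeatedly remove a largest independent set. After $j=\lfloor\rho\ln n\rfloor+1$ steps, at most $n(1-1/\rho)^j<1$ vertices remain, so $\chi(G)\leq j$.
\end{proof}

\section{Reduction to critical graphs}\label{sect:reduction}

\begin{definition}
Let $G$ be an $n$-vertex graph and let $D=\Delta(G)+1$. Then $G$ is \textbf{$\gamma$-critical} if every nonempty $U\subset V(G)$ satisfies
$$\Delta(G[U])+1\geq D\left(\frac{|U|}{n}\right)^{1/\gamma}.$$
\end{definition}

Theorems~\ref{thm:chi} and~\ref{thm:main} follow from the next result.

\begin{theorem}\label{thm:critical}
There is an absolute constant $C_0$ with the following property. For $\gamma\in(0,1/2]$ and integers $g,m\geq 3$, there is $\eta\in(0,1)$ such that the following holds if $D$ is sufficiently large. Let $G$ be a $\gamma$-critical graph of maximum degree $D-1$ in which every neighborhood has chromatic number at most $D^{\eta}$. Then $G$ has an induced subgraph $H$ of girth more than $g$ with
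$$\alpha(H)\leq |V(H)|/m\quad\text{and}\quad \Delta(H)\leq m^{C_0m/\gamma}.$$
If $G$ is triangle-free, then the last bound can be replaced by $m^{C_0/\gamma}$.
\end{theorem}

\begin{lemma}\label{lemma:critical}
Let $\gamma\in(0,1/2]$ and $d\geq 1$. If $G_0$ has $n_0$ vertices, average degree at most $d$, and $\alpha(G_0)\leq n_0/d^{2\gamma}$, then $G_0$ has a $\gamma$-critical induced subgraph $G$ with $\Delta(G)+1\geq d^{\gamma}/4$.
\end{lemma}

\begin{proof}
Let $G$ be an induced subgraph maximizing $|V(G)|/(\Delta(G)+1)^{\gamma}$. Then $G$ is $\gamma$-critical. Write $n=|V(G)|$ and $D=\Delta(G)+1$. At least half of the vertices of $G_0$ have degree at most $2d$, so
$$\frac{n}{D^{\gamma}}\geq \frac{n_0}{2(2d+1)^{\gamma}}\geq\frac{n_0}{4d^{\gamma}}.$$
On the other hand, $n/D\leq\alpha(G)\leq n_0/d^{2\gamma}$. Dividing gives $D\geq D^{1-\gamma}\geq d^{\gamma}/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:critical}]
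We use induction on $r$, for all $\eps$ simultaneously. Let $\gamma=\eps/2$, and let $\eta$ be given by Theorem~\ref{thm:critical}. By Lemma~\ref{lemma:critical}, there is a $\gamma$-critical induced subgraph $G_1$ of $G$ such that $D=\Delta(G_1)+1$ tends to infinity with $d$. If every neighborhood in $G_1$ has chromatic number at most $D^{\eta}$, then we are done by Theorem~\ref{thm:critical}. This settles the case $r=3$, with $C=2C_0$.

Otherwise, $r\geq 4$ and some neighborhood has chromatic number more than $D^{\eta}>D^{\eta/2}\ln D+1$. By Lemma~\ref{lemma:greedy}, it has an induced subgraph $G'$ with $\alpha(G')<|V(G')|/D^{\eta/2}$. This graph is $K_{r-1}$-free and has average degree at most $D$. Apply the induction hypothesis to $G'$, with $\eta/2$ and $D$ in place of $\eps$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
We may assume that $\eps\leq 1$. By Lemma~\ref{lemma:greedy}, $G$ has an induced subgraph $G'$ with $\alpha(G')<|V(G')|/n^{\eps/2}$. Apply Theorem~\ref{thm:main} to $G'$ with $d=n$ and with $\eps/2$ in place of $\eps$. The resulting graph $H$ satisfies $\chi(H)\geq |V(H)|/\alpha(H)\geq m$.
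\end{proof}

\section{Spread stars}\label{sect:stars}

In this section and the next, we prove Theorem~\ref{thm:critical}. We treat the general case and the triangle-free case together; they differ only in the choice of the parameter $\beta$ below. Fix $\gamma,g,m$, and put
\begin{gather*}
\delta=\frac{1}{50m},\qquad L=\ln\frac{4}{\delta},\qquad
\beta=\begin{cases}\delta/2&\text{in the general case,}\\ 1&\text{in the triangle-free case,}\end{cases}\\
b=\left\lceil\frac{4L}{\beta\gamma}\right\rceil,\qquad \theta=2^{-b},\qquad \Lambda=\frac{4L}{\theta},\qquad k=\left\lceil\frac{\Lambda}{\delta}\right\rceil,\\
a_0=\frac{2L}{\beta}+2k+2,\qquad a=4+\frac{2a_0}{\gamma},\qquad \eta=\gamma(a+1)^{-k}.
\end{gather*}
Here $k$ is the number of rounds of sampling. Next, choose $\xi>0$ so small that
\begin{equation}\label{eq:zeta}
\zeta:=16\cdot 20^k\xi+4\sqrt{gk(4k)^g\,20^k\xi}\leq\frac{1}{100k}.
\end{equation}
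Choose $q\in(0,1/k)$ so small that $(e/(kq))^{k^2q}\leq e^{1/k^2}$, and let $s=\max\{2k^2/\xi,\ k^3q^{-k}\}$.

From now on, $G$ is a $\gamma$-critical graph on an $n$-element vertex set $V$, and $D=\Delta(G)+1$ is sufficiently large in terms of all these parameters. Every neighborhood has chromatic number at most $D^{\eta}$, and in the triangle-free case, $G$ is triangle-free. In each round we sample
$$M=\lfloor\xi n/D\rfloor$$
vertices. Note that $M$ tends to infinity with $D$. Indeed, a largest neighborhood contains an independent set $U$ of size at least $(D-1)/D^{\eta}$, and criticality gives $n\geq D^{\gamma}|U|$. As $\eta\leq\gamma/2$, we get $n/D\geq D^{\gamma/2}/2$.

\begin{definition}
A pair $(X,Y)$ of disjoint subsets of $V$ is an \textbf{$i$-frame} if every vertex of $Y$ has at most $i$ neighbors in $X$, and $N(z)\cap Y$ is an independent set for every $z\in X$.

A \textbf{star} in $Y$ is a pair $(x,Q)$, where $x\in Y$ and $Q\subset N(x)\cap Y$ is a nonempty independent set. The star is \textbf{$T$-spread} (with respect to $X$) if
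$$|Q|\geq D/T^a\qquad\text{and}\qquad |Q\cap N(z)|\leq |Q|/s\quad\text{for every }z\in X.$$
A set $Z\subset V$ \textbf{isolates} the star if $x\in Z$ and $|Q\cap Z|<\theta|Q|$.
\end{definition}

In the rest of this section, $T$ is any number satisfying $T\geq D^{\eta}$ and $T^a\leq\sqrt{D}$. The following lemma is where criticality is used. It is important that $\theta$ depends on neither $T$ nor $s$.

\begin{lemma}\label{lemma:star}
Let $(X,Y)$ be a $k$-frame with $|Y|\geq n/(4T)$, and let $Z$ be a random subset of $V$ with an arbitrary distribution. Then there is a $T$-spread star in $Y$ that is isolated by $Z$ with probability at most $\delta$.
\end{lemma}

\begin{proof}
Write $S=T^a$, and suppose that every $T$-spread star in $Y$ is isolated with probability more than $\delta$. We find a large set that induces a graph of small maximum degree.

We maintain a set $U\subset Y$ and, for every $x\in U$, at most $T$ disjoint independent subsets of $N(x)\cap U$, called the \emph{cells} of $x$. Initially $U=Y$, and the cells of $x$ are the color classes in an optimal coloring of $N(x)\cap Y$. In the triangle-free case, every vertex has at most one cell.

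To \emph{trim} a cell $A$ of $x$, we do the following. As long as some $z\in X$ satisfies $|A\cap N(z)|>|A|/s$, we replace $A$ with $A\setminus N(z)$ and declare $z$ a \emph{marker} of $x$. All cells are trimmed at the start and after each step below.

A cell is \emph{large} if it has at least $D/S$ vertices, and $x$ is \emph{active} if it has a large cell. If $A$ is a large trimmed cell of $x$, then $(x,A)$ is a $T$-spread star. Define
$$\Phi(x)=\sum_{A\text{ a large cell of }x}\left(\frac{|A|}{D}\right)^{1/b}.$$
Initially $\Phi(x)\leq T$, and every active vertex satisfies $\Phi(x)\geq S^{-1/b}$.

If fewer than half of the vertices of $U$ are active, we stop. Otherwise, we perform the following step. For an active vertex $x$, let $f_x(Z)\in[0,1]$ be the fraction of $\Phi(x)$ contributed by those large cells $A$ for which $Z$ isolates $(x,A)$. By our assumption, $\E f_x(Z)>\delta$, so $\P(f_x(Z)\geq\delta/2)\geq\delta/2$. In the triangle-free case, $f_x$ takes only the values $0$ and $1$. Hence, in both cases,
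$$\P(f_x(Z)\geq\beta)\geq\delta/2.$$
Fix an outcome of $Z$ for which at least a $\delta/2$-fraction of the active vertices satisfy $f_x(Z)\geq\beta$. Replace $U$ with the set of these vertices, intersect all cells with the new set $U$, and trim them.

The new set $U$ is contained in $Z$, and its size is at least $\delta/4=e^{-L}$ times that of the old one. If $Z$ isolates $(x,A)$, then $|A|$ is multiplied by less than $\theta=2^{-b}$, so the contribution of $A$ to $\Phi(x)$ is at least halved. Therefore, for every remaining $x$, the step multiplies $\Phi(x)$ by at most $1-\beta/2$.

If some vertex is still active after $j$ steps, then $S^{-1/b}\leq Te^{-\beta j/2}$. By the choice of $b$, this gives
$$Lj\leq\frac{2L}{\beta}\ln T+\frac{\gamma}{2}\ln S.$$
Thus the process stops, and the set $U_1$ of inactive vertices in the final set $U$ satisfies
$$|U_1|\geq\frac12\cdot e^{-L}\,T^{-2L/\beta}S^{-\gamma/2}\cdot\frac{n}{4T}.$$

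It remains to get rid of the edges that were removed from the cells by trimming. Cells never grow, and each declaration of a marker removes more than a $1/s$-fraction of a nonempty cell. So each cell produces at most $s\ln D+1\leq T$ markers, and each vertex has at most $T^2$ markers. Also, $x$ is not adjacent to any of its markers $z$. Indeed, $z$ has a neighbor in $N(x)\cap Y$, and $N(z)\cap Y$ is independent.

Select every vertex of $X$ independently with probability $1/(2T^2)$. Let $U_2$ be the set of those $x\in U_1$ for which all neighbors of $x$ in $X$ are selected and no marker of $x$ is selected. Every $x\in U_1$ belongs to $U_2$ with probability at least $(2T^2)^{-k}/2$. As $T$ is large, there is an outcome with
$$|U_2|\geq T^{-a_0}S^{-\gamma/2}\,n.$$
Let $x,y\in U_2$ be adjacent. All neighbors of $y$ in $X$ are selected, so none of them is a marker of $x$. Hence $y$ was never trimmed from a cell of $x$, so it lies in one of the final cells of $x$. None of these cells is large, and therefore $\Delta(G[U_2])+1\leq TD/S+1\leq 2TD/S$. By criticality,
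$$\frac{2T}{S}\geq T^{-a_0/\gamma}S^{-1/2},$$
that is, $S^{1/2}\leq 2T^{1+a_0/\gamma}$. But $S^{1/2}=T^{2+a_0/\gamma}$ and $T>2$, a contradiction.
\end{proof}

Next, we use duality to find a distribution on stars that works for all sets $Z$ at once.

\begin{lemma}\label{lemma:distribution}
Let $\mu$ be a weight function with support $Y$ such that $\mu(V)\geq 3/4$ and $\mu(y)\leq T/n$ for every $y$. Let $(X,Y)$ be a $k$-frame. Then there is a random $T$-spread star $(x,Q)$ in $Y$ such that
\begin{enumerate}[label=(\roman*)]
\item $\P(x=y)\leq 4\mu(y)$ and $\E u_Q(y)\leq 4\mu(y)$ for every $y\in V$,
\item every set $Z\subset V$ isolates $(x,Q)$ with probability at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distributions on $T$-spread stars in $Y$ that satisfy (i) form a polytope $\Pi$. Let $Z$ be an arbitrary random subset of $V$. Call a $T$-spread star in $Y$ \emph{good} if $Z$ isolates it with probability at most $\delta$. By the minimax theorem, it is enough to find a member of $\Pi$ supported on good stars.

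Assign nonnegative weights $w(x,Q)$ to the good stars so that, for every $y\in V$,
$$\sum_{Q}w(y,Q)\leq\mu(y)\qquad\text{and}\qquad\sum_{(x,Q)}w(x,Q)u_Q(y)\leq\mu(y),$$
and so that the total weight $|w|$ is as large as possible. Let $Y'\subset Y$ be the set of vertices at which both inequalities are strict. Each left-hand side sums to $|w|$ over $y\in V$, so $\mu(Y')\geq 3/4-2|w|$.

If $|w|<1/4$, then $|Y'|\geq n/(4T)$. Applying Lemma~\ref{lemma:star} to $(X,Y')$, we get a good star in $Y'$. Its weight can be increased slightly, which is a contradiction. Thus $|w|\geq 1/4$, and $w/|w|$ is the required member of $\Pi$.
\end{proof}

Our last lemma shows that a sample of $M$ spread stars behaves as expected on all the sets $Z_I$ with $I\subset X$. There are too many such sets for a direct union bound, so we first approximate them using small subsets of $X$.

\begin{lemma}\label{lemma:uniform}
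Let $(X,Y)$ be a $k$-frame with $|X|\leq kM$. Let $(x_t,Q_t)$, $t=1,\dots,M$, be independent copies of a random $T$-spread star $(x,Q)$ in $Y$. Then with probability at least $1-e^{-M/k^2}$, every $I\subset X$ satisfies
$$\frac1M\sum_{t=1}^M u_{Q_t}(Z_I)\leq\E u_Q(Z_I)+\frac4k.$$
\end{lemma}

\begin{proof}
Write $\tau(y)=N(y)\cap X$. For $R\subset X$ and a nonempty set $A\subset Y$, let
$$h_R(A)=\frac{1}{|A|}\sum_{y\in A:\ \tau(y)\subset R}q^{-|\tau(y)|}\qquad\text{and}\qquad f_R(A)=\min\{1,h_R(A)\}.$$
Call $R$ \emph{small} if $|R|\leq k^2qM$. The number of small sets is at most $(e/(kq))^{k^2qM}\leq e^{M/k^2}$. By Hoeffding's inequality and the union bound, with probability at least $1-e^{-M/k^2}$, every small $R$ satisfies
\begin{equation}\label{eq:small}
\frac1M\sum_{t=1}^M f_R(Q_t)-\E f_R(Q)\leq\frac1k.
\end{equation}
Fix a sample with this property, and let $I\subset X$.

Let $R$ contain each vertex of $X\setminus I$ independently with probability $q$. By Markov's inequality, $R$ is small with probability at least $1-1/k$. The left-hand side of \eqref{eq:small} never exceeds $1$, so its expectation over $R$ is at most $2/k$.

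Now let $A$ be the set of leaves of any $T$-spread star in $Y$. Then $\E_R h_R(A)=u_A(Z_I)$. The terms of $h_R(A)$ corresponding to $y$ and $y'$ are independent if $\tau(y)\cap\tau(y')=\emptyset$, and otherwise their covariance is at most $q^{-k}$. As the star is spread, at most a $k/s$-fraction of the pairs $(y,y')\in A^2$ are of the second kind. Hence the variance of $h_R(A)$ is at most $kq^{-k}/s\leq 1/k^2$, and so
$$\E_R|f_R(A)-u_A(Z_I)|\leq\E_R|h_R(A)-u_A(Z_I)|\leq\frac1k.$$
Replacing $f_R(A)$ with $u_A(Z_I)$ in both terms of \eqref{eq:small} thus changes the expectation over $R$ by at most $2/k$ in total. This proves the lemma.
\end{proof}

\section{Building a subgraph of large girth}\label{sect:build}

We keep the notation of Section~\ref{sect:stars}, and set $T_i=D^{\eta(a+1)^i}$. For $0\leq i<k$, we have $T_i\geq D^{\eta}$ and $T_i^a\leq T_{i+1}\leq\sqrt D$, so the lemmas of that section apply with $T=T_i$.

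For a set $X\subset V$ and a weight function $\mu$, we track three quantities:
\begin{gather*}
P_1(\mu)=\sum_{x\in V}\mu(x)\mu(N[x]),\qquad\qquad
P_2(X,\mu)=\sum_{\{z,z'\}\in\binom X2}\mu\big(N(z)\cap N(z')\big)^2,\\
W(X,\mu)=\sum_{I\subset X\text{ independent}}2^{|I|}\exp\big(\Lambda M\mu(Z_I)\big).
\end{gather*}
The first controls edges between vertices sampled in the same round, the second controls short cycles, and the third controls independent sets.

\begin{definition}
Let $0\leq i\leq k$, let $X\subset V$, and let $\mu$ be a weight function with support $Y$. Then $(X,\mu)$ is an \textbf{$i$-state} if the following hold.
\begin{enumerate}[label=(S\arabic*)]\setlength{\itemsep}{0pt}
\item $iM/2\leq|X|\leq iM$, and $X$ spans at most $k|X|$ edges. Every cycle in $G[X]$ of length at most $g$ contains a vertex whose degree in $G[X]$ is more than $4k$.
\item $(X,Y)$ is an $i$-frame.
\item $\mu(V)\geq 1-i/(4k)$, and $\mu(y)\leq T_i/n$ for every $y\in V$.
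\item $P_1(\mu)\leq 20^i\xi/M$ and $P_2(X,\mu)\leq 20^i\xi/M$.
\item $W(X,\mu)\leq\exp((k+6i)\delta M)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:step}
If $i<k$ and there is an $i$-state, then there is an $(i+1)$-state.
\end{lemma}

\begin{proof}
Let $(X,\mu)$ be an $i$-state, and let $Y$ be the support of $\mu$. Let $(x,Q)$ be the random star given by Lemma~\ref{lemma:distribution} with $T=T_i$, and let $(x_t,Q_t)$, $t=1,\dots,M$, be independent copies of it. Write $u_t=u_{Q_t}$ and $\ell=\E u_Q$, and define
$$\mu^-=\mu-\frac{\ell}{4},\qquad\qquad\tilde\mu=\mu^-+\frac{1}{4M}\sum_{t=1}^M u_t.$$
As $\ell\leq 4\mu$, both are weight functions supported in $Y$. Moreover, $\tilde\mu(V)=\mu(V)$ and $\E\tilde\mu=\mu$.

We go through the indices $t=1,\dots,M$ in order, and accept or reject each. Let $G_t$ be the graph induced by $X$ and the vertices $x_{t'}$ with $t'<t$ accepted. We reject $t$ if
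\begin{enumerate}[label=(R\arabic*)]\setlength{\itemsep}{0pt}
\item $x_t\in N[x_{t'}]$ for some $t'<t$, or
\item $x_t$ has two neighbors in $X$ that are joined by a path in $G_t$ of length at most $g$, all of whose vertices have degree at most $4k$ in $G_t$.
\end{enumerate}
Let $X'=X\cup\{x_t:t\text{ is accepted}\}$, and define
$$\mu'(y)=\begin{cases}
\mu^-(y)&\text{if }y\notin N[x_t]\text{ for all }t,\\
u_t(y)/(4M)&\text{if }y\in N[x_t]\text{ for exactly one index }t\text{, and this index is accepted},\\
0&\text{otherwise.}
\end{cases}$$
Note that $\mu'\leq\tilde\mu$. We show that $(X',\mu')$ is an $(i+1)$-state with positive probability.

We start with the requirements that always hold. The accepted vertices are distinct and pairwise nonadjacent, and each of them lies outside $X$ and has at most $k$ neighbors in $X$. So $|X'|\leq(i+1)M$, and $X'$ spans at most $k|X'|$ edges.

Suppose that $G[X']$ has a cycle of length at most $g$ whose vertices all have degree at most $4k$ in $G[X']$. By (S1), this cycle is not contained in $X$. Let $x_t$ be its last accepted vertex. Both neighbors of $x_t$ on the cycle are in $X$, and the rest of the cycle is a path as in (R2). So $t$ would have been rejected.

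The support $Y'$ of $\mu'$ is contained in $Y$ and is disjoint from $X'$. Every vertex of $Y'$ has at most one neighbor in $X'\setminus X$, and $N(x_t)\cap Y'$ is contained in the independent set $Q_t$. Thus (S2) holds. Finally, as $|Q_t|\geq D/T_i^a$ and $M\geq\xi n/(2D)$, we have
$$\mu'(y)\leq\max\left\{\frac{T_i}{n},\frac{T_i^a}{4MD}\right\}\leq\frac{T_{i+1}}{n}.$$
The remaining requirements are covered by three claims.

\begin{claim}\label{claim:loss}
With probability at least $4/5$, we have $|X'|\geq|X|+M/2$ and $\mu'(V)\geq\mu(V)-1/(4k)$.
\end{claim}

\begin{proof}
Fix $t$. By Lemma~\ref{lemma:distribution}(i), the probability of (R1) is at most $16MP_1(\mu)$. The graph $G_t$ is determined by the earlier stars, and at most $g(4k)^g|X|\leq gk(4k)^gM$ pairs in $X$ are joined by a path as in (R2). The vertex $x_t$ is adjacent to both members of a given pair $\{z,z'\}$ with probability at most $4\mu(N(z)\cap N(z'))$. By the Cauchy--Schwarz inequality, the probability of (R2) is at most
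$$4\sqrt{gk(4k)^gM\cdot P_2(X,\mu)}.$$
By (S4) and \eqref{eq:zeta}, the number $B$ of rejected indices thus satisfies $\E B\leq\zeta M$. Hence $\P(B>M/2)\leq 2\zeta\leq 1/10$.

Comparing the definitions of $\tilde\mu$ and $\mu'$, we get
$$0\leq\mu(V)-\mu'(V)\leq\sum_t\mu^-(N[x_t])+\frac{1}{4M}\sum_{t\neq t'}u_t(N[x_{t'}])+\frac{B}{4M}.$$
For $t\neq t'$, the function $u_t$ is independent of $x_{t'}$. So the first two terms have total expectation at most
$$M\,\E\big(\mu^-(N[x])+\ell(N[x])/4\big)=M\,\E\mu(N[x])\leq 4MP_1(\mu)\leq\zeta/4.$$
Therefore $\E(\mu(V)-\mu'(V))\leq\zeta/2$. By Markov's inequality, the loss exceeds $1/(4k)$ with probability at most $2k\zeta\leq 1/10$.
\end{proof}

\begin{claim}\label{claim:quadratic}
With probability at least $4/5$, both $P_1(\mu')$ and $P_2(X',\mu')$ are at most $20^{i+1}\xi/M$.
\end{claim}

\begin{proof}
Let $P$ be a quadratic form with nonnegative coefficients. We have $\tilde\mu=\mu+\frac{1}{4M}\sum_t(u_t-\ell)$, where the summands are independent with mean zero. As $0\leq\mu'\leq\tilde\mu$, this gives
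\begin{equation}\label{eq:quadratic}
\E P(\mu')\leq\E P(\tilde\mu)=P(\mu)+\frac{\E P(u_Q)-P(\ell)}{16M}\leq P(\mu)+\frac{\E P(u_Q)}{M}.
\end{equation}
Since $Q$ is independent, $P_1(u_Q)=1/|Q|\leq D^{-1/2}\leq\xi$. Hence $\E P_1(\mu')\leq 2\cdot 20^i\xi/M$.

Since the star is spread, and every vertex of $Q$ has at most $k$ neighbors in $X$, we have
$$P_2(X,u_Q)\leq\frac1s\sum_{\{z,z'\}\in\binom X2}u_Q\big(N(z)\cap N(z')\big)\leq\frac{k^2}{s}.$$
So \eqref{eq:quadratic} gives $\E P_2(X,\mu')\leq P_2(X,\mu)+k^2/(sM)$. We still have to add the pairs that are not contained in $X$. Two vertices of $X'\setminus X$ have no common neighbor in $Y'$. The pairs $\{x_t,z\}$ with $z\in X$ contribute at most
$$\sum_t\sum_{z\in X}\left(\frac{u_t(N(z))}{4M}\right)^2\leq\frac{k}{sM}.$$
As $s\geq 2k^2/\xi$, we get $\E P_2(X',\mu')\leq 2\cdot 20^i\xi/M$. Now apply Markov's inequality to both quantities.
\end{proof}

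\begin{claim}\label{claim:independent}
With probability at least $4/5$, we have $W(X',\mu')\leq e^{6\delta M}W(X,\mu)$.
\end{claim}

\begin{proof}
Let $\mathcal{E}$ be the event that $\tilde\mu(Z_I)\leq\mu(Z_I)+1/k$ for every $I\subset X$. By Lemma~\ref{lemma:uniform}, $\mathcal{E}$ fails with probability at most $e^{-M/k^2}\leq 1/10$.

Every independent set $I'\subset X'$ has the form $I\cup\{x_t:t\in J\}$, where $I\subset X$ is independent and $J$ is a set of accepted indices such that $x_t\in Z_I$ for $t\in J$. We have $Z_{I'}\subset Z_I$, and $Z_{I'}$ is disjoint from $Q_t$ for every $t\in J$. So if $\mathcal{E}$ holds, then
$$\mu'(Z_{I'})\leq\tilde\mu(Z_I)-\frac{1}{4M}\sum_{t\in J}u_t(Z_I)\leq\mu(Z_I)+\frac1k-\frac{1}{4M}\sum_{t\in J}u_t(Z_I).$$
Summing over $I$ and $J$, and using $\Lambda/k\leq\delta$, we get
$$\mathbf{1}_{\mathcal{E}}\,W(X',\mu')\leq e^{\delta M}\sum_{I\subset X\text{ independent}}2^{|I|}e^{\Lambda M\mu(Z_I)}\prod_{t=1}^M\left(1+2\cdot\mathbf{1}_{x_t\in Z_I}\,e^{-\Lambda u_t(Z_I)/4}\right).$$
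For a fixed $I$, the factors of the product are independent. If $x_t\in Z_I$, then either $Z_I$ isolates $(x_t,Q_t)$, or $u_t(Z_I)\geq\theta$. By Lemma~\ref{lemma:distribution}(ii), each factor therefore has expectation at most
$$1+2\big(\delta+e^{-\Lambda\theta/4}\big)=1+2(\delta+\delta/4)\leq e^{4\delta}.$$
Hence $\E(\mathbf{1}_{\mathcal{E}}W(X',\mu'))\leq e^{5\delta M}W(X,\mu)$. By Markov's inequality, the probability that $\mathcal{E}$ holds and the inequality of the claim fails is at most $e^{-\delta M}\leq 1/10$.
\end{proof}

With probability at least $2/5$, the conclusions of all three claims hold, and then $(X',\mu')$ is an $(i+1)$-state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The pair $(\emptyset,u_V)$ is a $0$-state, because $P_1(u_V)\leq D/n\leq\xi/M$ and $W(\emptyset,u_V)=e^{\Lambda M}\leq e^{k\delta M}$. By Lemma~\ref{lemma:step}, there is a $k$-state $(X,\mu)$. From (S5), we get
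$$2^{\alpha(G[X])}\leq W(X,\mu)\leq e^{7\delta kM},$$
so $\alpha(G[X])\leq 11\delta kM$.

Let $H$ be the graph obtained from $G[X]$ by deleting all vertices of degree more than $4k$. By (S1), $H$ has girth more than $g$, and $|V(H)|\geq|X|/2\geq kM/4$. Therefore,
$$\alpha(H)\leq 44\delta|V(H)|\leq|V(H)|/m.$$
Finally, $\Delta(H)\leq 4k\leq 32L2^b/\delta=m^{O(1/(\beta\gamma))}$, with an absolute implied constant. As $1/\beta=100m$ in the general case and $1/\beta=1$ in the triangle-free case, this gives both bounds on $\Delta(H)$.
\end{proof}

\section{Coloring hereditary families}\label{sect:families}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
We may assume that $g,r\geq 3$. Choose $m\geq 3$ larger than the chromatic number of every member of $\cF$ of girth more than $g$. Then no member of $\cF$ satisfies the conclusion of Theorem~\ref{thm:chi} or of Theorem~\ref{thm:main}. Applying these theorems for every fixed $\eps\in(0,1]$ gives the two assertions.
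\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Graphs of girth more than $g$ are triangle-free, which gives one direction. For the other, assume that the triangle-free members do not have large independent sets. Then there is $\eps\in(0,1]$ such that, for arbitrarily large $d$, some triangle-free $G\in\cF$ of average degree at most $d$ satisfies $\alpha(G)\leq|V(G)|/d^{\eps}$. By Theorem~\ref{thm:main}, for every $m\geq 3$ there is $H_m\in\cF$ of girth more than $g$ and maximum degree at most $d_m=m^{C/\eps}$ such that
$$\alpha(H_m)\leq\frac{|V(H_m)|}{m}=\frac{|V(H_m)|}{d_m^{\,\eps/C}}.$$
As $d_m\to\infty$, the members of girth more than $g$ do not have large independent sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oriented}]
By adding one vertex, we can extend $\vec F$ to an oriented tree $\vec T$ that contains it as an induced subgraph. Let $t$ be the number of vertices of $\vec T$, and let $\cF$ be the hereditary family of graphs that have an orientation with no induced copy of $\vec T$. A theorem of Burr \cite{Burr} states that every oriented graph of chromatic number at least $t^2$ contains every oriented tree on $t$ vertices as a subgraph. If the girth is more than $t$, then such a subgraph is induced. So the members of $\cF$ of girth more than $t$ have chromatic number less than $t^2$, and Corollary~\ref{cor:family} applies.
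\end{proof}

The same argument applies to ordered graphs, for which a subpolynomial form of the Gy\'arf\'as--Sumner conjecture is discussed in \cite{Tomon2}. Let $F$ be an ordered tree that appears as a subgraph in every ordered graph of sufficiently large chromatic number; see \cite{ARU} for many such trees. Then $n$-vertex $K_r$-free ordered graphs with no induced copy of $F$ have chromatic number $n^{o(1)}$.

\section{Concluding remarks}

We proved the equivalence in Theorem~\ref{thm:char} only for triangle-free graphs. For $r\geq 4$, Corollary~\ref{cor:family} gives a sufficient condition, and we do not know whether it can be weakened to the members of large girth having large independent sets. The obstacle is in Lemma~\ref{lemma:star}. When a vertex has many cells, one step may shrink only a small fraction of them. This is why the degree bound in Theorem~\ref{thm:critical} is $m^{O(m/\gamma)}$ in general, rather than polynomial in $m$.

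We have made no attempt to estimate the $o(1)$ terms. In particular, for degree-bounded families we do not improve the explicit bound $\exp(O((\log n)^{1-c}))$ of \cite{Tomon}, where $c>0$ depends on the family and on $r$. It would be interesting to know whether a bound of this form holds under the assumption of Corollary~\ref{cor:family}.

Finally, \cite{Tomon} also finds almost linear anticomplete pairs in degree-bounded bipartite graphs whose density is bounded away from $1$. It is natural to ask whether this conclusion, too, follows from the existence of linear anticomplete pairs in the balanced members of large girth.

\end{document}
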